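# EVERYWHERE EFFICIENT AND UNIFORMLY VALID $R$-ESTIMATION OF SHAPE

Claude

*Autonomous unpublished manuscript*

A one-step $R$-estimator with estimated scores is constructed for the shape matrix of an elliptical distribution with unknown center. It attains the efficiency bound at every radial distribution, without any density, smoothness or moment assumption. It is strictly affine-equivariant and involves neither discretization nor sample splitting. Its studentized error satisfies a Berry–Esseen bound of order $n^{-1/2}$, up to logarithms, uniformly over all radial distributions. We prove that no estimator can be efficient uniformly, and that the proposed one is nevertheless asymptotically minimax, simultaneously, over the whole model and over every Kolmogorov ball with continuous center. For known location and monotone prescribed scores, we also establish the root-$n$ consistency of the classical "argmin" $R$-estimator.

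## 1. Introduction.

1.1. *Rank-based estimation of shape.* An elliptical distribution on $\mathbb R^k$, $k\ge2$, is described by a center $\boldsymbol\theta$, a shape matrix $\mathbf V$ and the law of a radius. Tyler's estimator [22] of $\mathbf V$ ignores the radii. This makes it distribution-free when $\boldsymbol\theta$ is known, but also inefficient.

Hallin, Oja and Paindaveine [15], hereafter HOP, recover the lost information through the ranks of the radii. Let a reference density $f_1$ and the actual radial density $g_1$ both belong to their class $\mathcal F_A$ of absolutely continuous densities with finite Fisher information. Their Proposition 3.1 provides an $R$-estimator with asymptotic covariance matrix
$$k(k+2)\,\frac{\mathcal J_k(f_1)}{\mathcal J_k^2(f_1,g_1)}\,\mathbf Q_k(\mathbf V).\tag{1.1}$$
Here $\mathcal J_k(f_1,g_1)=\int_0^1K_{f_1}K_{g_1}$ is the inner product of the two score functions, $\mathcal J_k(f_1)=\mathcal J_k(f_1,f_1)$, and $\mathbf Q_k$ involves neither density. The construction is extended to complex data in [12], and the efficiency bounds are revisited in [11].

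This estimator is efficient only at $g_1=f_1$. Its asymptotics are obtained for one regular $g_1$ at a time, and only for a discretized version that is not affine-equivariant. (HOP refer to companion papers for equivariant variants, again with prescribed scores.)

1.2. *Adaptive estimation.* Estimating the scores of a rank procedure goes back to Hájek [14]; see also [3]. For univariate location, Stone [21] achieved efficiency at every symmetric distribution. For elliptical families, Bickel [5] constructed estimators that are efficient at all sufficiently regular densities, by means of discretization and sample splitting. The possibility of pointwise adaptation at regular densities is therefore known.

Such limits, however, need not be uniform [19], and do not provide a sample size at which a confidence region is valid over the whole model. Finite-sample guarantees, and limits to them, have been obtained for univariate location [6, 13]. For shape there is a further obstacle: when the radii accumulate near zero, replacing $\boldsymbol\theta$ with a root-$n$ consistent estimator may change many of the multivariate signs.

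1.3. *Efficiency and uniformity.* One would like a single estimator that is

(a) strictly affine-equivariant, and analyzed exactly as it is computed;

(b) efficient at every radial distribution, regular or not;

(c) root-$n$ consistent and, after studentization, asymptotically normal, uniformly over all radial distributions;

(d) efficient uniformly.

We construct an estimator satisfying (a)–(c), with $\boldsymbol\theta$ unspecified. We show that (d) is impossible, and that the same estimator attains the exact asymptotic minimax risk over Kolmogorov neighborhoods. The dimension $k$ is fixed throughout. Constants are not optimized, and no claim is made about small samples.

1.4. *Outline of the paper.* Section 2 introduces the model and its efficiency bound. Section 3 defines the estimator and states the main result. Section 4 deals with requirement (d). Section 5 answers, for known location and monotone scores, a consistency question raised in Section 1.3 of HOP. Proofs are given in the Appendix.

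## 2. Efficiency under arbitrary radial distributions.

2.1. *Model and notation.* Let $\mathcal V_k$ be the set of positive definite symmetric $k\times k$ matrices with determinant one (the normalization of [20]). We observe
$$\mathbf X_i=\boldsymbol\theta+e^{Y_i}\mathbf V^{1/2}\mathbf U_i,\qquad i=1,\dots,n,\tag{2.1}$$
where $\mathbf V\in\mathcal V_k$ and the $\mathbf U_i$ are i.i.d. uniform on the unit sphere. The log-radii $Y_i$ are i.i.d., independent of the $\mathbf U_i$, with an *arbitrary* distribution function $F$ on $\mathbb R$.

Only an atom at $\boldsymbol\theta$ is left out. If there is one, of mass less than one, then with probability tending to one it is removed by discarding all repeated observations, and (2.1) applies to the rest.

Primes denote transposes, dots denote derivatives, and $H^j$ is the usual Sobolev space on $\mathbb R$. Let $\mathcal S$ be the space of symmetric matrices with trace zero, equipped with the Frobenius norm. Put $p:=\dim\mathcal S$, $c_k:=k(k+2)$ and
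$$\mathbf T(\mathbf x):=\mathbf x\mathbf x'/\|\mathbf x\|^2-\mathbf I_k/k,\qquad\mathbf T(\mathbf 0):=\mathbf 0.$$
The fourth moments of the uniform distribution give
$$\mathrm E[(\mathbf U'\mathbf A\mathbf U)\mathbf U\mathbf U']=2\mathbf A/c_k,\qquad\mathbf A\in\mathcal S.\tag{2.2}$$
Thus $\mathbf T(\mathbf U)$ is centered, with covariance $(2/c_k)\mathrm{Id}$ on $\mathcal S$.

2.2. *The efficiency bound.* For any $F$, define
$$\mathcal I(F):=\sup_{\varphi\in C_c^\infty}\int(2\dot\varphi-\varphi^2)\,dF,\qquad\mathcal J(F):=k^2+\mathcal I(F).\tag{2.3}$$
By Huber's theorem ([16], Section 4.4), $\mathcal I(F)$ is finite iff $F$ has an absolutely continuous density $f$ with $\int\dot f^2/f<\infty$, and it then equals this integral. In that case, let $L_F:=k-\dot f/f$, so that $\mathcal J(F)=\int L_F^2\,dF$. For $g_1\in\mathcal F_A$, a change of variables gives $L_F\circ F^{-1}=K_{g_1}$ and $\mathcal J(F)=\mathcal J_k(g_1)$. We set $1/\infty:=0$.

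We also use the least information in a Kolmogorov neighborhood (cf. [8, 16]),
$$\mathcal J_\varepsilon(F):=\inf\{\mathcal J(F^*):\|F^*-F\|_\infty<\varepsilon\}.$$
The integrands in (2.3) have bounded variation, so $\mathcal J$ is lower semicontinuous for $\|\cdot\|_\infty$. Hence $\mathcal J_\varepsilon(F)\uparrow\mathcal J(F)$ as $\varepsilon\downarrow0$.

The error and the normalized risk of a $\mathcal V_k$-valued estimator $\mathbf V^{(n)}$ are
$$\boldsymbol\Xi(\mathbf V^{(n)}):=\log(\mathbf V^{-1/2}\mathbf V^{(n)}\mathbf V^{-1/2})\in\mathcal S,$$
$$\mathcal R_n(\mathbf V^{(n)},F):=\sup_{\boldsymbol\theta,\mathbf V}\frac{n}{2pc_k}\,\mathrm E\big[\min(\|\boldsymbol\Xi(\mathbf V^{(n)})\|^2,1)\big].$$

PROPOSITION 2.1. *For any $F$ and any sequence of possibly randomized estimators, $\liminf_n\mathcal R_n(\mathbf V^{(n)},F)\ge1/\mathcal J(F)$. This remains true if the supremum in $\mathcal R_n$ is restricted to $\boldsymbol\theta=\mathbf 0$ and $\|\log\mathbf V\|\le1$.*

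PROOF. See Section A.5. □

This is the classical bound. It applies even to estimators that use the knowledge of $F$ and $\boldsymbol\theta$.

## 3. One-step $R$-estimation with estimated scores.

Let $n\ge k+2$. The construction involves a number $m=m_n$ with $2\le m<n$, for instance $m=\lceil\log n\rceil$. Put $\ell:=\lceil n/m\rceil\ge2$.

3.1. *Preliminary estimators.* We start from Dümbgen's symmetrized version [9] of Tyler's estimator and the associated spatial median:
$$\tilde{\mathbf V}:=\operatorname*{argmin}_{\mathbf V\in\mathcal V_k}\sum_{i<j}\log\big((\mathbf X_i-\mathbf X_j)'\mathbf V^{-1}(\mathbf X_i-\mathbf X_j)\big),\qquad\tilde{\boldsymbol\theta}:=\operatorname*{argmin}_{\mathbf t}\sum_i\|\tilde{\mathbf V}^{-1/2}(\mathbf X_i-\mathbf t)\|.$$
The first minimizer exists and is unique if each subspace of dimension $q\in\{1,\dots,k-1\}$ contains a proportion less than $q/k$ of the differences [10]. Whatever the radii, any $k+1$ observations are a.s. affinely independent, so this proportion is at most $q/(n-1)<q/k$. The second objective function is then strictly convex and coercive.

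Let $\mathbf Z_i:=\tilde{\mathbf V}^{-1/2}(\mathbf X_i-\tilde{\boldsymbol\theta})$ and $d_i:=\|\mathbf Z_i\|$, with order statistics $d_{(i)}$. Denote by $\hat G$ the empirical distribution of
$$\hat y_i:=\log(d_i/d_{(\ell)})\in[-\infty,\infty).$$

3.2. *Scores and cross-information.* Fix a nondecreasing $C^\infty$ function $\tau$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Let $\mathcal H$ be the Hilbert space of functions
$$w=a\tau+\psi,\qquad a\in\mathbb R,\quad\psi\in H^3,\quad\psi=0\text{ on }(-\infty,-1],$$
with $\|w\|^2:=a^2+\|\psi\|_{H^3}^2$. Its elements are $C^2$, and $w,\dot w,\ddot w$ are bounded by a constant times $\|w\|$. They are extended by zero at $-\infty$.

Call a distribution $G$ *admissible* if it gives mass at least $1-1/m$ to $[0,\infty)$, as $\hat G$ does. For such $G$, let $w_G$ be the maximizer over $\mathcal H$ (see Lemma A.1) of
$$\Lambda_G(w):=\int(2kw+2\dot w-w^2)\,dG-\frac1m\|\psi\|_{H^3}^2,\tag{3.1}$$
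and put
$$\alpha_G:=\int(kw_G+\dot w_G)\,dG,\qquad\beta_G:=\int w_G^2\,dG.$$

Criterion (3.1) is a variant of Cox's penalized estimator of a logarithmic derivative [7]; see [18] for the use of such criteria in adaptive estimation. Two features matter here. The scores vanish near the estimated center, which neutralizes the estimation of $\boldsymbol\theta$. The coefficient $a$ is not penalized, which preserves Tyler's efficiency when nothing can be learned about $F$.

Write $\hat w,\hat\alpha,\hat\beta$ for $w_{\hat G},\alpha_{\hat G},\beta_{\hat G}$. The proposed estimators of $\mathbf V$ and $\mathcal J(F)$ are
$$\widehat{\mathbf V}:=\tilde{\mathbf V}^{1/2}\exp\Big(\frac{c_k}{\hat\alpha}\hat{\mathbf S}\Big)\tilde{\mathbf V}^{1/2},\qquad\hat{\mathcal J}:=\frac{\hat\alpha^2}{\hat\beta},\qquad\text{where }\hat{\mathbf S}:=\frac1n\sum_{i=1}^n\hat w(\hat y_i)\mathbf T(\mathbf Z_i).\tag{3.2}$$
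The matrix $\hat{\mathbf S}$ is a signed rank statistic in which rank $j$ receives the score $\hat w(\hat y_{(j)})$. As in [14], the scores depend on the order statistics, so exact distribution-freeness is lost. Since the data enter (3.1) through $2n$ linear functionals, computing $\hat w$ amounts to solving a linear system with at most $2n+1$ unknowns.

3.3. *Main result.* Put $\gamma_n:=m^4n^{-1/2}\log n$, and let $\Phi$ be the standard Gaussian measure on $\mathcal S$. Constants $C$ depend only on $k$ and $\tau$.

PROPOSITION 3.1. *In model* (2.1), *the following hold.*

(i) *If the $\mathbf X_i$ are replaced with $\mathbf M\mathbf X_i+\mathbf a$, $\mathbf M$ invertible, then $\widehat{\mathbf V}$ becomes $|\det\mathbf M|^{-2/k}\mathbf M\widehat{\mathbf V}\mathbf M'$ and $\hat{\mathcal J}$ is unchanged. Moreover, $\hat{\mathcal J}\ge k^2(1-1/m)$.*

(ii) *For all $n$, $\boldsymbol\theta$, $\mathbf V$, $F$ and all convex Borel sets $B\subset\mathcal S$,*
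$$\Big|\mathrm P\Big[\big(n\hat{\mathcal J}/2c_k\big)^{1/2}\,\boldsymbol\Xi(\widehat{\mathbf V})\in B\Big]-\Phi(B)\Big|\le C\gamma_n.\tag{3.3}$$
*The same bound holds for any joint distribution of $(Y_1,\dots,Y_n)$ independent of the $\mathbf U_i$.*

*Assume further that $m_n\to\infty$ and $\gamma_n\to0$.*

(iii) *For each $\varepsilon>0$ there is an $n_0$ such that, for all $n\ge n_0$ and all $F$,*
$$\frac1{\mathcal J(F)}-\varepsilon\le\mathcal R_n(\widehat{\mathbf V},F)\le\frac1{\mathcal J_\varepsilon(F)}+\varepsilon.\tag{3.4}$$

(iv) *For every $F$, $1/\hat{\mathcal J}\to1/\mathcal J(F)$ in probability, $\mathcal R_n(\widehat{\mathbf V},F)\to1/\mathcal J(F)$, and*
$$n^{1/2}\,\boldsymbol\Xi(\widehat{\mathbf V})\xrightarrow{\mathcal L}\mathcal N\big(\mathbf 0,(2c_k/\mathcal J(F))\,\mathrm{Id}\big).\tag{3.5}$$
*If $\mathcal J(F)<\infty$, then*
$$n^{1/2}\,\boldsymbol\Xi(\widehat{\mathbf V})=\frac{c_k}{\mathcal J(F)}\,n^{-1/2}\sum_{i=1}^nL_F(Y_i)\mathbf T(\mathbf U_i)+o_{\mathrm P}(1).\tag{3.6}$$

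PROOF. See Sections A.1–A.4. □

In HOP's normalization $V_{11}=1$, the delta method turns (3.5) into the asymptotic covariance $(c_k/\mathcal J(F))\mathbf Q_k(\mathbf V)$. By (1.1), the asymptotic relative efficiency of $\widehat{\mathbf V}$ with respect to their $f_1$-score estimator is therefore
$$\mathcal J_k(f_1)\mathcal J_k(g_1)/\mathcal J_k^2(f_1,g_1)\ge1.$$
Both score functions integrate to $k$, so equality requires $K_{f_1}=K_{g_1}$. For instance, their Table 1 yields the value $1.111/0.720\approx1.54$ for van der Waerden scores under the bivariate $t_{0.5}$ distribution. When $\mathcal J(F)=\infty$, as for the uniform distribution inside an ellipsoid, (3.5) says that the error is $o_{\mathrm P}(n^{-1/2})$. We do not claim the best possible rate in that case.

Part (ii) shows that, with $m=\lceil\log n\rceil$, the confidence region
$$\big\{\mathbf V\in\mathcal V_k:\ n\hat{\mathcal J}\,\|\log(\mathbf V^{-1/2}\widehat{\mathbf V}\mathbf V^{-1/2})\|^2\le2c_k\,\chi^2_{p;0.95}\big\}$$
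has coverage $0.95+O(n^{-1/2}\log^5n)$ uniformly over the model. This persists for dependent or heterogeneous radii.

## 4. Minimaxity and the limits of uniform efficiency.

Call $\widehat{\mathbf V}$ *asymptotically minimax over a class $\mathcal G$, with value $v$*, if
$$\lim_n\ \sup_{F\in\mathcal G}\mathcal R_n(\widehat{\mathbf V},F)=\lim_n\ \inf_{\mathbf V^{(n)}}\sup_{F\in\mathcal G}\mathcal R_n(\mathbf V^{(n)},F)=v.$$
The competitors $\mathbf V^{(n)}$ may be designed for $\mathcal G$, whereas $\widehat{\mathbf V}$ is not. Write $\mathcal G^\eta$ for the set of distributions at Kolmogorov distance less than $\eta$ from $\mathcal G$.

PROPOSITION 4.1. *Let $m_n\to\infty$ and $\gamma_n\to0$. Then $\widehat{\mathbf V}$ is asymptotically minimax*

(i) *over the class of all $F$, with value $1/k^2$;*

(ii) *over $\mathcal G^\eta$, with value $\sup_{F\in\mathcal G^\eta}1/\mathcal J(F)$, for any nonempty class $\mathcal G$ and all but countably many $\eta>0$, and for all $\eta>0$ if $\mathcal G$ consists of one continuous distribution;*

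(iii) *over $\{F:\mathcal J(F)=M\}$, with value $1/k^2$, for every $M\in(k^2,\infty)$.*

PROOF. See Section A.5. □

The value $1/k^2$ corresponds to the asymptotic variance of Tyler's estimator, whose minimax property is established in [22]. By part (i), efficiency at every $F$ and ignorance of $\boldsymbol\theta$ cost nothing in the worst case.

Part (iii), which is in the spirit of [19], disproves (d). Even when $\mathcal J(F)$ is known to equal $M$, no estimator approaches the risk $1/M$ uniformly. In particular, no estimator satisfies (3.4) with $\mathcal J$ in place of $\mathcal J_\varepsilon$.

## 5. Prescribed scores.

Let $\boldsymbol\theta$ be known. Denote by $R_i(\mathbf V)$ the rank of $\|\mathbf V^{-1/2}(\mathbf X_i-\boldsymbol\theta)\|$, with ties broken by index, and put
$$\mathbf S_K(\mathbf V):=\frac1n\sum_iK\Big(\frac{R_i(\mathbf V)}{n+1}\Big)\mathbf T\big(\mathbf V^{-1/2}(\mathbf X_i-\boldsymbol\theta)\big).$$
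The argmin estimator (1.2) of HOP minimizes $\|\mathbf S_K(\mathbf V)\|$, and its root-$n$ consistency is left open there. The following result covers, in particular, the van der Waerden and Student scores.

PROPOSITION 5.1. *Let $K$ be nonnegative, nondecreasing and square-integrable on $(0,1)$, with $\int K>0$. If $\|\mathbf S_K(\mathbf V^{(n)})\|\le\inf_{\mathcal V_k}\|\mathbf S_K\|+n^{-1/2}$, then $\boldsymbol\Xi(\mathbf V^{(n)})=O_{\mathrm P}(n^{-1/2})$ uniformly in $\mathbf V$ and $F$.*

PROOF. See Section A.6. □

## APPENDIX

**A.1. Properties of the scores.** The two lemmas of this section are deterministic. Write $\Lambda_G(v)=2\langle b_G,v\rangle-\langle v,Q_Gv\rangle$, where $Q_G$ is self-adjoint and, for $v=a\tau+\psi$,
$$\langle b_G,v\rangle=\int(kv+\dot v)\,dG,\qquad\langle v,Q_Gv\rangle=\int v^2\,dG+\|\psi\|_{H^3}^2/m.$$

LEMMA A.1. *For admissible $G$, we have $\|Q_G^{-1}\|\le5m$, and $w_G=Q_G^{-1}b_G$ is the unique maximizer of $\Lambda_G$. Moreover, $\|w_G\|\le Cm$,*
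$$k^2(1-1/m)\le\beta_G\le\alpha_G=\Lambda_G(w_G)\le Cm,\tag{A.1}$$
$$\int(v-w_G)^2\,dG\le\alpha_G-\Lambda_G(v),\qquad v\in\mathcal H.\tag{A.2}$$

PROOF. Since $\int\tau^2dG\ge1/2$ and $\|\psi\|_\infty\le\|\psi\|_{H^3}$, we have $a^2\le4\int v^2dG+4\|\psi\|_{H^3}^2$. Hence $\|v\|^2\le5m\langle v,Q_Gv\rangle$. Also, $\|b_G\|\le C$ and
$$\Lambda_G(v)=\alpha_G-\langle v-w_G,Q_G(v-w_G)\rangle,\qquad\alpha_G=\langle b_G,w_G\rangle=\langle w_G,Q_Gw_G\rangle.$$
This gives everything but the lower bound on $\beta_G$. Testing $Q_Gw_G=b_G$ against $\tau$ yields
$$\int w_G\tau\,dG=\int(k\tau+\dot\tau)\,dG\ge k\int\tau^2\,dG.$$
By the Cauchy–Schwarz inequality, $\beta_G\ge k^2\int\tau^2dG\ge k^2(1-1/m)$. □

From now on, $\kappa$ is a probability density that is the square of an even $C^\infty$ function supported in $[-1,1]$, and $\kappa_h:=h^{-1}\kappa(\cdot/h)$. Thus $\mathcal I(\kappa_h)=\mathcal I(\kappa)/h^2<\infty$.

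LEMMA A.2. *For each $\varepsilon\in(0,1)$ there is an $m_0$ such that $1/\alpha_G\le1/\mathcal J_\varepsilon(G)+\varepsilon$ for all $m\ge m_0$ and all admissible $G$ on $\mathbb R$.*

PROOF. Choose $\lambda$ with $\mathcal I(\kappa_\lambda)\le\varepsilon/2$, and then $h,\mu\in(0,1/2)$ with
$$2\lambda\mu^{1/2}\varepsilon^{-1/4}+3h\varepsilon^{-1/2}\le\varepsilon/2.$$
Let $G_+$ be $G$ conditioned on $[0,\infty)$, and define
$$f:=G_+*\kappa_h,\qquad\chi:=-\frac{\dot f}{f+\mu},\qquad\psi:=\chi*\kappa_h,\qquad D:=\int\frac{\dot f^2}{f+\mu}.$$
The function $\psi$ vanishes on $(-\infty,-1]$. Since $\|\chi\|_2\le\|\dot\kappa_h\|_2/\mu$, its $H^3$ norm is bounded independently of $G$ and $m$.

Fubini's theorem gives $\int\dot\psi\,dG_+=-\int\chi\dot f=D$. Jensen's inequality gives $\int\psi^2dG_+\le\int\chi^2f\le D$. For $w=k\tau+\psi$, the integrand in (3.1) is bounded and equals $k^2+2\dot\psi-\psi^2$ on $[0,\infty)$. Hence, for $m$ large, uniformly in $G$,
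$$\alpha_G\ge\Lambda_G(k\tau+\psi)\ge k^2+D-\varepsilon/2.\tag{A.3}$$
If $D>1/\varepsilon$, the lemma follows.

Otherwise, we exhibit a distribution close to $G$ whose information hardly exceeds $D$. Put $s:=(f+\mu)^{1/2}-\mu^{1/2}$ and $e:=2\mu^{1/2}s$. Then
$$f=s^2+e,\qquad4\|\dot s\|_2^2=D,\qquad\|s\|_\infty^2\le\|s\|_2\|\dot s\|_2\le\varepsilon^{-1/2}.$$
Let $F^*$ have the density $s^2+e*\kappa_\lambda$. For $\varphi\in C_c^\infty$,
$$\int(2\dot\varphi-\varphi^2)s^2=\int(-4\varphi s\dot s-\varphi^2s^2)\le D.$$
The term $e*\kappa_\lambda$ is a mixture of translates of $\kappa_\lambda$, of total mass at most one. Therefore $\mathcal I(F^*)\le D+\varepsilon/2$.

Smoothing $e$ changes its primitive by at most $\lambda\|e\|_\infty$. Moreover, $G_+(y)$ lies between the values of the distribution function of $f$ at $y-h$ and $y+h$. Thus, for $m>2/\varepsilon$,
$$\|F^*-G\|_\infty\le\lambda\|e\|_\infty+h\|f\|_\infty+1/m<\varepsilon.$$
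Now (A.3) gives $\alpha_G\ge\mathcal J_\varepsilon(G)-\varepsilon$, which implies the claim because $\mathcal J_\varepsilon(G)\ge4$. □

**A.2. Uniform bounds for the preliminary estimators.** We first record equivariance.

PROOF OF PROPOSITION 3.1(i). By uniqueness, the transformation maps $\tilde{\mathbf V}$ to $|\det\mathbf M|^{-2/k}\mathbf M\tilde{\mathbf V}\mathbf M'$ and $\tilde{\boldsymbol\theta}$ to $\mathbf M\tilde{\boldsymbol\theta}+\mathbf a$. The new square root is $|\det\mathbf M|^{-1/k}\mathbf M\tilde{\mathbf V}^{1/2}\mathbf O$ for some orthogonal $\mathbf O$, so $\mathbf Z_i$ becomes $|\det\mathbf M|^{1/k}\mathbf O'\mathbf Z_i$. The $\hat y_i$ are unchanged and $\hat{\mathbf S}$ becomes $\mathbf O'\hat{\mathbf S}\mathbf O$. Substitution into (3.2) gives the first claim, and (A.1) gives the second. □

Until further notice, we *condition on the $Y_i$*. By equivariance and relabeling, we may assume that
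$$\mathbf X_i=r_i\mathbf U_i,\qquad0<r_1\le\dots\le r_n,\qquad r_\ell=1.$$
Put $y_i:=\log r_i=Y_i-Y_{(\ell)}$, $\rho:=(n^{-1}\log n)^{1/2}$ and $\delta:=m\rho$. We may assume that $\gamma_n$, hence also $m^4\rho$, is below a small constant, since (3.3) is otherwise trivial. "With high probability" (w.h.p.) means with probability at least $1-Cn^{-2}$. No constant, explicit or implied by $O(\cdot)$, depends on the radii.

If $\xi_i$ are independent centered elements of a separable Hilbert space, with $\|\xi_i\|\le b_i$, then w.h.p.
$$\Big\|\frac1n\sum_i\xi_i\Big\|\le3\rho\Big(\frac1n\sum_ib_i^2\Big)^{1/2}.\tag{A.4}$$
Indeed, $\mathrm E\|\sum\xi_i\|\le(\sum b_i^2)^{1/2}$, and the bounded differences inequality applies to $\|\sum\xi_i\|$.

LEMMA A.3. *Let $\mathbf A:=\log\tilde{\mathbf V}$. W.h.p., $\|\mathbf A\|\le C\rho$ and $\|\tilde{\boldsymbol\theta}\|\le C\delta$.*

PROOF. For a unit vector $\mathbf u$ and $\mathbf B\in\mathcal S$ with $\|\mathbf B\|=1$, the function
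$$s\mapsto\log(\mathbf u'e^{-s\mathbf B}\mathbf u)\tag{A.5}$$
is the cumulant generating function of a variable with values in $[-1,1]$. It is thus convex, with third derivative bounded by $8$. Its first two derivatives at zero are $-\mathbf u'\mathbf B\mathbf u$ and $\mathbf u'\mathbf B^2\mathbf u-(\mathbf u'\mathbf B\mathbf u)^2$. For uniform $\mathbf u$, their means are $0$ and $1/(k+2)$, by (2.2).

The directions of the $\mathbf X_i-\mathbf X_j$ are uniform, by rotation invariance. Each $\mathbf U_i$ affects a proportion $2/n$ of them. By the bounded differences inequality, their empirical moments of orders two and four are w.h.p. within $C\rho$ of their expectations. The average $\phi_{\mathbf B}$ of (A.5) over these directions then satisfies, for all $\mathbf B$ and $s\ge0$,
$$\phi_{\mathbf B}(s)\ge-C\rho s+\frac{s^2}{4(k+2)}-2s^3.$$
It is positive at $s=C'\rho$ for a suitable $C'$, and hence beyond, by convexity. Since $\phi_{\mathbf B}(s)\le0$ when $e^{s\mathbf B}=\tilde{\mathbf V}$, we get $\|\mathbf A\|\le C'\rho$.

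Next put $\mathbf x_i:=e^{-\mathbf A/2}\mathbf X_i$, $\mathbf u_i:=\mathbf x_i/\|\mathbf x_i\|=\mathbf U_i+O(\rho)$ and $\mathbf t:=e^{-\mathbf A/2}\tilde{\boldsymbol\theta}$. By (A.4) and $n\rho\le\ell\delta$, w.h.p.
$$\Big\|\sum_{i\le n}\mathbf u_i\Big\|\le Cn\rho,\qquad\sum_{i\le\ell}\mathbf u_i\mathbf u_i'=\frac\ell k\mathbf I_k+O(n\rho)\le\frac{3\ell}4\mathbf I_k.$$
Since $\sum\|\mathbf x_i-\mathbf t\|\le\sum\|\mathbf x_i\|$, we have
$$\sum_{i\le n}\big(\|\mathbf x_i-\mathbf t\|-\mathbf u_i'(\mathbf x_i-\mathbf t)\big)\le Cn\rho\|\mathbf t\|.$$
Every term is nonnegative. For $i\le\ell$ we have $\|\mathbf x_i\|\le2$, and the inequality $2\|\mathbf z\|(\|\mathbf z\|-\mathbf u'\mathbf z)\ge\|\mathbf z\|^2-(\mathbf u'\mathbf z)^2$ bounds the $i$th term below by
$$\frac{\|\mathbf t\|^2-(\mathbf u_i'\mathbf t)^2}{2(2+\|\mathbf t\|)}.$$
Summing gives $\ell\|\mathbf t\|/(2+\|\mathbf t\|)\le Cn\rho$. As $\delta$ is small, $\|\mathbf t\|\le C\delta$. □

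**A.3. Uniform asymptotic linearity.** Let $G$ be the empirical distribution of the $y_i$, which is admissible. Write $w,\alpha,\beta$ for $w_G,\alpha_G,\beta_G$. These are nonrandom under our conditioning. Put $\mathbf S:=n^{-1}\sum_iw(y_i)\mathbf T(\mathbf U_i)$.

LEMMA A.4. *W.h.p., $\|\mathbf S\|\le C\beta^{1/2}\rho$, $\|\log\widehat{\mathbf V}\|\le C\rho$, and*
$$|\hat\alpha-\alpha|+|\hat\beta^{1/2}-\beta^{1/2}|\le Cm^3\rho,\tag{A.6}$$
$$\hat\alpha\log\widehat{\mathbf V}=c_k\mathbf S+O(m^4\rho^2).\tag{A.7}$$

PROOF. The bound on $\mathbf S$ follows from (A.4). We work on the event of Lemma A.3.

*Step 1: the residuals.* We have
$$(1-C\rho)r_i-C\delta\le d_i\le(1+C\rho)r_i+C\delta.$$
Both bounds increase with $r_i$, so $\sigma:=d_{(\ell)}=1+O(\delta)$. Let $\mathbf z_i:=\mathbf Z_i/\sigma$. If $r_i\le1/4$, then both $y_i$ and $\hat y_i$ are below $-1$, where every element of $\mathcal H$ vanishes. If $r_i>1/4$, then
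$$\mathbf z_i-\mathbf X_i=-\tfrac12\mathbf A\mathbf X_i-(\sigma-1)\mathbf X_i-\tilde{\boldsymbol\theta}+O(\delta^2r_i)=O(\delta r_i).\tag{A.8}$$
In either case, for all $v\in\mathcal H$,
$$|v(\hat y_i)-v(y_i)|+|\dot v(\hat y_i)-\dot v(y_i)|\le C\delta\|v\|.\tag{A.9}$$

*Step 2: the scores.* By (A.9), $\|b_{\hat G}-b_G\|+\|Q_{\hat G}-Q_G\|\le C\delta$. Lemma A.1 yields
$$\|\hat w-w\|=\big\|Q_{\hat G}^{-1}\big[(b_{\hat G}-b_G)-(Q_{\hat G}-Q_G)w\big]\big\|\le Cm^2\delta.\tag{A.10}$$
Hence the value and the derivative of $\hat w$ at $\hat y_i$ differ from those of $w$ at $y_i$ by at most $Cm^2\delta$. This proves (A.6).

*Step 3: linearization.* For $v\in\mathcal H$, define $\Psi_v(\mathbf x):=v(\log\|\mathbf x\|)\mathbf T(\mathbf x)$. This function is even and $C^2$, vanishes for $\|\mathbf x\|\le e^{-1}$, and satisfies $\|D^j\Psi_v(\mathbf x)\|\le C\|v\|\|\mathbf x\|^{-j}$ for $j\le2$. By (A.8) and Taylor's formula, for all $i$,
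$$\Psi_w(\mathbf z_i)=\Psi_w(\mathbf X_i)-\mathcal L_i(\mathbf A/2,\sigma-1,\tilde{\boldsymbol\theta})+O(m\delta^2),$$
where $\mathcal L_i(\mathbf B,s,\mathbf t):=D\Psi_w(\mathbf X_i)[\mathbf B\mathbf X_i+s\mathbf X_i+\mathbf t]$.

The $\mathcal L_i$ are independent random linear maps on $\mathcal S\times\mathbb R\times\mathbb R^k$, with norms at most $Cm$. Their $\mathbf t$-part is odd in $\mathbf U_i$ and their $s$-part is $s\dot w(y_i)\mathbf T(\mathbf U_i)$, so both are centered. Their $\mathbf B$-part is
$$\dot w(y_i)(\mathbf U_i'\mathbf B\mathbf U_i)\mathbf T(\mathbf U_i)+w(y_i)\big[\mathbf B\mathbf U_i\mathbf U_i'+\mathbf U_i\mathbf U_i'\mathbf B-2(\mathbf U_i'\mathbf B\mathbf U_i)\mathbf U_i\mathbf U_i'\big],$$
which by (2.2) has mean $2(kw(y_i)+\dot w(y_i))\mathbf B/c_k$. By (A.4), the map $n^{-1}\sum\mathcal L_i$ is w.h.p. within $Cm\rho$ of its mean in norm. It may therefore be evaluated at a random argument, which gives
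$$\frac1n\sum_i\Psi_w(\mathbf z_i)=\mathbf S-\frac{\alpha}{c_k}\mathbf A+O(m\delta^2).\tag{A.11}$$

*Step 4: replacing $w$ with $\hat w$.* The maps $v\mapsto v(y_i)\mathbf T(\mathbf U_i)$ are independent and centered, with Hilbert–Schmidt norms at most $C$. By (A.4) and Step 1, w.h.p.
$$\Big\|\frac1n\sum_i\Psi_v(\mathbf z_i)\Big\|\le\Big\|\frac1n\sum_i\Psi_v(\mathbf X_i)\Big\|+C\delta\|v\|\le C\delta\|v\|$$
simultaneously for all $v\in\mathcal H$. Take $v=\hat w-w$ and use (A.10), (A.11) and (A.6). This yields
$$\hat\alpha\mathbf A+c_k\hat{\mathbf S}=c_k\mathbf S+O(m^4\rho^2).$$
Since $\alpha\ge\beta\ge2$ and $\hat\alpha\ge\alpha/2$, the matrix $\mathbf C:=c_k\hat{\mathbf S}/\hat\alpha$ is $O(\rho)$. Hence
$$\log\widehat{\mathbf V}=\log(e^{\mathbf A/2}e^{\mathbf C}e^{\mathbf A/2})=\mathbf A+\mathbf C+O(\rho^2).$$
Multiplying by $\hat\alpha\le Cm$ gives (A.7). □

**A.4. Properties of the estimator.**

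PROOF OF PROPOSITION 3.1(ii). The matrix $\mathbf W:=(nc_k/2\beta)^{1/2}\mathbf S$ is a sum of independent centered terms and has identity covariance on $\mathcal S$. The sum of their third absolute moments is at most
$$C\max_i|w(y_i)|/(n\beta)^{1/2}\le Cmn^{-1/2}.$$
By Bentkus' theorem [2], $|\mathrm P[\mathbf W\in B]-\Phi(B)|$ is at most an absolute constant times $p^{1/4}$ times this sum, for every convex $B$.

By Lemma A.4, w.h.p. $\|\mathbf W\|\le Cn^{1/2}\rho$ and
$$(n\hat{\mathcal J}/2c_k)^{1/2}\log\widehat{\mathbf V}=(\beta/\hat\beta)^{1/2}\mathbf W+O(\gamma_n)=\mathbf W+O(\gamma_n).\tag{A.12}$$
The inner and outer parallel sets of a convex set at distance $\eta$ are convex, and their $\Phi$-measures differ by at most $C\eta$ (see [1, 2]). This proves (3.3) conditionally on the $Y_i$, with a constant that does not depend on them. It remains to integrate over their joint distribution. □

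PROOF OF PROPOSITION 3.1(iii). Put $J_n:=\alpha^2/\beta\ge\alpha\ge2$. By (A.6), w.h.p.
$$\hat{\mathcal J}^{-1/2}=J_n^{-1/2}+O(m^3\rho).\tag{A.13}$$
Together with (A.12), this shows that $(n/2c_k)^{1/2}\min(\|\log\widehat{\mathbf V}\|,1)$ and $J_n^{-1/2}\|\mathbf W\|$ differ w.h.p. by $O(\gamma_n)$. Both are always $O(n^{1/2})$, and $\mathrm E\|\mathbf W\|^2=p$. Removing the conditioning, we obtain
$$\mathcal R_n(\widehat{\mathbf V},F)=\mathrm E[1/J_n]+O(\gamma_n).\tag{A.14}$$

Let $F_n$ be the empirical distribution of the $Y_i$. By the Dvoretzky–Kiefer–Wolfowitz inequality and (A.4), w.h.p., whatever $F$,
$$\|F_n-F\|_\infty\le C\rho,\qquad\sup_{\|\varphi\|_{H^1}\le1}\Big|\int\varphi\,d(F_n-F)\Big|\le C\rho.$$
We work on this event, and may assume $\varepsilon<1$. Since $G$ is a translate of $F_n$, Lemma A.2 gives, for $n$ large independently of $F$,
$$\frac1{J_n}\le\frac1\alpha\le\frac1{\mathcal J_{\varepsilon/2}(F_n)}+\frac\varepsilon2\le\frac1{\mathcal J_\varepsilon(F)}+\frac\varepsilon2.\tag{A.15}$$

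For the lower bound, we may assume $\mathcal J(F)<\infty$. Let $u:=w(\cdot-Y_{(\ell)})$. Each of $ku+\dot u$ and $u^2$ is the sum of an $H^1$ function and a multiple of a monotone $[0,1]$-valued function. The norm and the multiplier are $O(m)$ in the first case and $O(m^2)$ in the second. Therefore
$$\int(ku+\dot u)\,dF=\alpha+O(m\rho),\qquad\int u^2\,dF=\beta+O(m^2\rho).$$
Integration by parts shows that the first integral equals $\int uL_F\,dF$, so its square is at most $\mathcal J(F)\int u^2dF$. Consequently,
$$1/J_n\ge1/\mathcal J(F)-Cm^2\rho.\tag{A.16}$$
As $1/J_n$ is bounded, (A.14)–(A.16) imply (3.4). □

PROOF OF PROPOSITION 3.1(iv). Since $\mathcal J_\varepsilon(F)\uparrow\mathcal J(F)$, (A.15) and (A.16) show that $1/J_n$ and $1/\alpha$ both converge in probability to $1/\mathcal J(F)$. The first three claims then follow from (A.13), (A.14) and part (ii).

Now let $\mathcal J(F)<\infty$. By Lemma A.4, $n^{1/2}\boldsymbol\Xi(\widehat{\mathbf V})=(c_k/\alpha)n^{1/2}\mathbf S+o_{\mathrm P}(1)$. Computing the variance conditionally on the $Y_i$ shows that (3.6) will follow from
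$$\frac1n\sum_i\big(w(y_i)-L_F(Y_i)\big)^2=o_{\mathrm P}(1).\tag{A.17}$$
Given $\eta>0$, choose $\varphi\in C_c^\infty$ with $\int(k+\varphi-L_F)^2dF<\eta$. Put $v:=\tau\cdot(k+\varphi(\cdot+Y_{(\ell)}))$, an element of $\mathcal H$ whose norm is bounded independently of the sample. Except for a proportion at most $1/m$ of the indices, $v$ and $\dot v$ at $y_i$ equal $k+\varphi$ and $\dot\varphi$ at $Y_i$. By the law of large numbers,
$$\Lambda_G(v)\xrightarrow{\mathrm P}k^2+\int(2\dot\varphi-\varphi^2)\,dF=\mathcal J(F)-\int(k+\varphi-L_F)^2\,dF.$$
Hence (A.2) gives $n^{-1}\sum(w(y_i)-v(y_i))^2\le\eta+o_{\mathrm P}(1)$. The law of large numbers also gives $n^{-1}\sum(v(y_i)-L_F(Y_i))^2\le\eta+o_{\mathrm P}(1)$. Since $\eta$ is arbitrary, (A.17) follows. □

**A.5. Lower bounds and minimaxity.**

PROOF OF PROPOSITION 2.1. We may assume $\mathcal J(F)<\infty$, so that $s:=f^{1/2}\in H^1$. For $\boldsymbol\theta=\mathbf 0$ and $\mathbf V=e^{\mathbf B}$, $\mathbf B\in\mathcal S$, the square root of the density of $\mathbf X_1$ is proportional to $g_s(e^{-\mathbf B/2}\mathbf x)$, where $g_s(\mathbf x):=\|\mathbf x\|^{-k/2}s(\log\|\mathbf x\|)$.

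For $s\in C_c^\infty$, the map $\mathbf B\mapsto g_s(e^{-\mathbf B/2}\cdot)$ is $C^1$ into $L^2(\mathbb R^k)$. On $\|\mathbf B\|\le1$, it is bounded, along with its derivative, by $C\|s\|_{H^1}$. By linearity in $s$ and density, it is $C^1$ for all $s\in H^1$. The model is thus differentiable in quadratic mean at $\mathbf B=\mathbf 0$, with score $\frac12L_F(Y)\mathbf T(\mathbf U)$ and information $(\mathcal J(F)/2c_k)\mathrm{Id}$. Adjoining independent randomization variables changes neither.

The local asymptotic minimax theorem ([23], Theorem 8.11) gives, for each $t>0$,
$$\liminf_n\sup_{\|\mathbf B\|\le1}\mathrm E\min\big(n\|\log\mathbf V^{(n)}-\mathbf B\|^2,t\big)\ge\int\min\Big(\frac{2c_k\|\mathbf z\|^2}{\mathcal J(F)},t\Big)\,d\Phi(\mathbf z).$$
Finally, $\|\boldsymbol\Xi(\mathbf V^{(n)})\|\ge\|\log\mathbf V^{(n)}-\log\mathbf V\|$ by [4], Theorem 6.1.4. Let $t\to\infty$. □

PROOF OF PROPOSITION 4.1. (i) The upper bound follows from (3.4), since $\mathcal J_\varepsilon\ge k^2$. The lower bound follows from Proposition 2.1, since $\mathcal J(\kappa_\lambda)\to k^2$ as $\lambda\to\infty$.

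(ii) Let $j(\eta):=\inf_{\mathcal G^\eta}\mathcal J$. Proposition 2.1 gives the lower bound $1/j(\eta)$, and (3.4) gives the upper bound $1/j(\eta+\varepsilon)+\varepsilon$ for every $\varepsilon>0$. They match at each continuity point of the monotone function $1/j$.

If $\mathcal G=\{F_0\}$ with $F_0$ continuous, then $F_0*\kappa_h\to F_0$ uniformly as $h\to0$, so $j$ is finite on $(0,\infty)$. It is convex because $\mathcal J$ is convex, and is therefore continuous.

(iii) By (i), only the lower bound is needed. Choose $h$ with $\mathcal I(\kappa_h)=M-k^2$. For given $n$, let $N:=n^4$, draw $\zeta_1,\dots,\zeta_N$ independently from $\kappa_\lambda$, and let $F_\zeta$ have density $N^{-1}\sum_j\kappa_h(\cdot-\zeta_j)$. If $\lambda=\lambda_n$ is large enough, then with probability at least $1-n^{-2}$ the $N$ supports are disjoint, in which case $\mathcal J(F_\zeta)=M$.

A sample of size $n$ from $F_\zeta$ uses distinct components with probability at least $1-n^{-2}$. After averaging over $\zeta$, it is thus within $n^{-2}$, in total variation, of an i.i.d. sample $Y_1^*,\dots,Y_n^*$ from $\kappa_\lambda*\kappa_h$.

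Let $\boldsymbol\theta=\mathbf 0$ and $\|\log\mathbf V\|\le1$. Given $\mathbf U_i$, the variable $\log\|\mathbf X_i\|$ is $Y_i$ shifted by at most one. Such a shift changes $\kappa_\lambda*\kappa_h$ by at most $\|\dot\kappa\|_1/\lambda$ in total variation. For $\lambda_n$ large, the averaged law of $(\mathbf X_i)_{i\le n}$ is therefore within $2n^{-2}$ of the law of
$$\mathbf X_i^*:=e^{Y_i^*}\mathbf X_i/\|\mathbf X_i\|,\qquad i\le n,$$
where the $Y_i^*$ are independent of the $\mathbf X_i$.

The loss is at most $n$. Hence the maximal risk of any $\mathbf V^{(n)}$ over $\{\mathcal J=M\}$ is, up to $O(1/n)$, at least the restricted risk of the randomized estimator $\mathbf V^{(n)}(\mathbf X_1^*,\dots,\mathbf X_n^*)$. This estimator uses only the directions $\mathbf X_i/\|\mathbf X_i\|$, so its restricted risk is the same under every $F$. By Proposition 2.1, the lower limit of that risk is at least $\sup_F1/\mathcal J(F)=1/k^2$. □

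**A.6. The argmin estimator.** The argument adapts Jaeckel's dispersion [17] to log-distances.

PROOF OF PROPOSITION 5.1. By invariance, take $\boldsymbol\theta=\mathbf 0$ and true shape $\mathbf I_k$, and condition on the radii. Let $a_i:=K(i/(n+1))$. Their mean $\bar a$ tends to $\int K>0$ and their mean square is bounded. For $\mathbf B\in\mathcal S$ of norm one and a permutation $\pi$, the function
$$g_\pi(s):=\frac1n\sum_ia_{\pi(i)}\log(\mathbf X_i'e^{-s\mathbf B}\mathbf X_i)$$
is convex. By the rearrangement inequality, $\pi\mapsto g_\pi(s)$ is maximized by the ranks $\pi_s$ associated with $e^{s\mathbf B}$. Moreover, $\dot g_{\pi_s}(s)=-\operatorname{tr}(\mathbf B\,\mathbf S_K(e^{s\mathbf B}))$. Hence, for $s>0$,
$$s\|\mathbf S_K(e^{s\mathbf B})\|\ge g_{\pi_s}(s)-g_{\pi_s}(0)\ge g_{\pi_0}(s)-g_{\pi_0}(0)=:\phi(s).$$
The function $\phi$ is a combination of the functions (A.5) at $\mathbf u=\mathbf U_i$, with nonrandom nonnegative weights. It is convex, $|\dot\phi(0)|\le\|\mathbf S_K(\mathbf I_k)\|$, and its third derivative is bounded by $8\bar a$. By Chebyshev's inequality, $\ddot\phi(0)=\bar a/(k+2)+o_{\mathrm P}(1)$, uniformly in $\mathbf B$ and in the radii.

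Since $\phi(s)/s$ is nondecreasing, there is a $c=c(k,K)>0$ such that, with probability tending to one uniformly in the radii,
$$c\min(\|\log\mathbf V\|,1)\le\|\mathbf S_K(\mathbf V)\|+\|\mathbf S_K(\mathbf I_k)\|\qquad\text{for all }\mathbf V\in\mathcal V_k.$$
At $\mathbf V^{(n)}$, the right-hand side is at most $2\|\mathbf S_K(\mathbf I_k)\|+n^{-1/2}$. The result follows from $\mathrm E\|\mathbf S_K(\mathbf I_k)\|^2\le n^{-2}\sum_ia_i^2=O(1/n)$. □
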